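\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\IP{\mathrm{IP}}
\newcommand\CC{\mathcal{C}}
\newcommand\VV{\mathcal{V}}
\newcommand\KK{\mathcal{K}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Walsh's theorem along IP sets]{On Walsh's ergodic theorem along IP sets and integer Cantor sets}
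\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kra and Shalom introduced multiple ergodic averages along the finite sums of a sequence $(\gamma_n)$, for powers of one transformation. Holikov and Shalom asked for an extension to commuting transformations and to actions of abelian or nilpotent groups. We solve this problem for every unbounded sequence of positive integers with bounded ratios $\gamma_{n+1}/\gamma_n$. Along such an IP set, all polynomial multiple averages of nilpotent group actions converge in norm if and only if the averages of circle rotations converge, and the limit is expressed through ordinary Ces\`aro limits (Theorem \ref{convergence}). We also prove convergence along every integer Cantor set that allows the digit $0$. For these IP sets we prove the conjecture of Holikov and Shalom on characteristic factors, and obtain polynomial multiple recurrence and large intersections on sets of positive relative density. The main tool is a Liouville theorem: a correlation function which is an arbitrarily long IP average of correlation functions of bounded complexity is almost periodic.
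\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
\subsection{Overview}
The IP set generated by a sequence of integers $(\gamma_n)_{n\in\N}$ is the multiset of the sums $\sum_{n\in F}\gamma_n$, where $F\subseteq\N$ is finite. Write $\IP_N$ for the multiset of the $2^N$ sums with $F\subseteq[1,N]$. We are concerned with the averages
\begin{equation}\label{mainavg}
\E_{\gamma\in\IP_N}\prod_{i=1}^k T_1^{p_{i,1}(\gamma)}\cdots T_\ell^{p_{i,\ell}(\gamma)}f_i ,
\end{equation}
where the measure-preserving transformations $T_1,\dots,T_\ell$ generate a nilpotent group, the $p_{i,j}$ are integer polynomials, and the $f_i$ are bounded. The sets $\IP_N$ are usually sparse and far from being translation invariant.

We show that, under a condition on the generators which we call \emph{splitting}, the averages \eqref{mainavg} are governed by the Ces\`aro averages of the same expression, twisted by countably many characters. Every unbounded sequence of positive integers with bounded ratios splits. The argument works in any countable abelian group and requires no description of characteristic factors.

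The material is arranged in the following way.
\begin{itemize}
\item The rest of Section \ref{introduction} reviews earlier work and records the theorems that we quote.
\item Section \ref{averages} defines the averages, their spectrum, and splitting.
\item Section \ref{results} states the comparison theorem (Theorem \ref{comparison}) and derives from it the results on convergence and recurrence.
\item Section \ref{questions} lists what is left open.
\end{itemize}
Theorem \ref{comparison} is proved in the last three sections. Section \ref{depth} places all correlation functions in a hierarchy of compact convex sets, Section \ref{liouville:sec} proves the Liouville theorem for this hierarchy, and Section \ref{proof} concludes. The appendices contain examples of sequences that do and do not split.

\subsection{On multiple ergodic averages}
Multiple ergodic averages go back to Furstenberg's proof of Szemer\'edi's theorem (see \cite{Fu}). Their norm convergence along intervals was proved by Host and Kra \cite{HK} for powers of one transformation, by Tao \cite{Tao} for commuting transformations, and by Walsh \cite{Walsh} for polynomial iterates in a nilpotent group. We use the version for F\o lner sequences due to Zorin-Kranich \cite{ZK}. The terms \emph{multiple orbit} and \emph{correlation function} refer to a product as in \eqref{mainavg} and to its integral (Definition \ref{orbit:def}).

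\begin{theorem}[Walsh's theorem \cite{Walsh,ZK}]\label{walsh}
Let $a$ be a multiple orbit on a countable abelian group. For every F\o lner sequence $(\Phi_N)$, the averages $\E_{\gamma\in\Phi_N}a(\gamma)$ converge in $L^2(\mu)$, and the limit does not depend on $(\Phi_N)$.
\end{theorem}

The next two theorems are needed only for the applications. We write $\norm{\cdot}_{U^t}$ and $Z_t$ for the seminorms and factors of \cite{HK}, so that $\E(f\mid Z_t)=0$ exactly when $\norm{f}_{U^{t+1}}=0$.

\begin{theorem}[Leibman \cite{L05}]\label{leibman}
Let $p_1,\dots,p_k$ be nonconstant integer polynomials with nonconstant pairwise differences. There is $t\in\N$ such that, for every invertible measure-preserving $T$ and all bounded $f_1,\dots,f_k$ with $\norm{f_i}_{U^t}=0$ for some $i$, we have $\E_{n\le N}\prod_i T^{p_i(n)}f_i\to0$ in $L^2(\mu)$.
\end{theorem}

By a \emph{nilsequence} we mean a uniform limit of sequences $F(S^ny)$, where $S$ is a translation of a nilmanifold and $F$ is continuous. Part (i) below extends a theorem of Bergelson, Host and Kra \cite{BHK}.

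\begin{theorem}[Correlations and nilsequences]\label{nilnull}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Andreevski and Hern\'andez \cite{AH}.)} Every correlation function on $\Z$ can be written on $\N$ as $\psi+e$, where $\psi$ is a nilsequence and $\E_{n\le N}|e(n)|^2\to0$.
\item[(ii)] \textup{(Frantzikinakis \cite[Proposition 2.4]{Fr}.)} Every nilsequence is a uniform limit on $\N$ of correlation functions.
\end{itemize}
\end{theorem}

\subsection{The IP analogue}
Recurrence along IP sets has long been studied through IP-limits, starting with the IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK}. Our applications use the following two results. A subset of $\N$ is $\IP^*$ if it meets every IP set with positive generators. Polynomials are \emph{rationally independent} if no nontrivial rational combination of them is constant.

\begin{theorem}[Polynomial IP recurrence]\label{IPrec}
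Let $\mu(A)>0$, and let all the polynomials below be integer polynomials vanishing at $0$.
\begin{itemize}
\item[(i)] \textup{(Bergelson and McCutcheon \cite{BM}.)} If $T_1,\dots,T_\ell$ commute, then
\begin{equation}\label{returns}
\mu\Big(A\cap\bigcap_{i=1}^k T_1^{-p_{i,1}(n)}\cdots T_\ell^{-p_{i,\ell}(n)}A\Big)
\end{equation}
has a positive limit along every idempotent ultrafilter on $\N$.
\item[(ii)] \textup{(Bergelson and Zelada \cite{BZ}.)} If $p_1,\dots,p_k$ are rationally independent and $\varepsilon>0$, then
\begin{equation}\label{large}
\Big\{n\in\N:\mu\Big(A\cap\bigcap_{i=1}^kT^{-p_i(n)}A\Big)>\mu(A)^{k+1}-\varepsilon\Big\}
\end{equation}
differs from an $\IP^*$ set by a set of density zero.
\end{itemize}
\end{theorem}

Averages over $\IP_N$ were introduced by Kra and Shalom \cite{KS}, who treated linear iterates of one transformation and generators with rational spectrum. Holikov and Shalom \cite{HS} treated nonlinear polynomial iterates of one transformation. In \cite[Section 1.4]{HS} they raise three problems. They conjecture that a Host--Kra factor is characteristic for every rationally independent family, including families with a linear member. They ask which IP sets with irrational spectrum must meet \eqref{large}. Finally, they ask for an extension to commuting transformations and to abelian or nilpotent group actions.

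For integer Cantor sets, Burgin, Fragkos, Lacey, Mena and Reguera proved a mean ergodic theorem for one function with polynomial iterates \cite{BFLMR1} and a Szemer\'edi theorem \cite{BFLMR2}. Brokering Pinilla, Iosevich and Krause \cite{BIK} proved a pointwise theorem for one function. To our knowledge, norm convergence was open even for $T_1^\gamma f_1\cdot T_2^\gamma f_2$, with $T_1,T_2$ commuting and $\gamma$ running over the integers with decimal digits $0$ and $1$.

Our starting point is the method used by Shalom \cite{Sh} over finite fields, which builds on \cite{KS}. It has two ingredients. First, an IP average is a convolution, so dividing the generators into two groups yields a van der Corput inequality without any F\o lner property. Second, its Fourier transform is a product, which vanishes in the limit except at a small group of characters (the \emph{juntas} of \cite{Sh}).

We keep both ingredients and make two changes. We divide the generators into interlaced infinite sets, where \cite{KS,Sh} use a finite head and a tail. We also apply the argument to a compact class of functions all at once, instead of building seminorms on a given system. Each set of generators then removes one level of complexity in the sense of Walsh. This is analogous to Viola's theorem \cite{Vi} that a sum of $d$ small-bias generators fools polynomials of degree $d$. No result of \cite{KS,HS,Sh} is used in our proofs.

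\section{Introducing the averages}\label{averages}
From now on, $\Gamma$ is a countable abelian group, $\widehat\Gamma$ is its dual, and $(\Phi_N)$ is a F\o lner sequence in $\Gamma$.

\subsection{Polynomial systems}
Let $G=G_0\ge G_1\ge\dots$ be groups with $[G_i,G_j]\le G_{i+j}$ and $G_{s+1}=\{1\}$. For $g:\Gamma\to G$ and $h\in\Gamma$ put $D_hg(\gamma)=g(\gamma)^{-1}g(\gamma+h)$.

\begin{definition}[Polynomial maps]
For $t\ge0$, let $P_t$ be the set of maps $g:\Gamma\to G$ such that $D_{h_1}\cdots D_{h_i}g$ takes values in $G_{t+i}$ for all $i\ge0$ and all $h_1,\dots,h_i\in\Gamma$. The elements of $P_0$ are called \emph{polynomial}.
\end{definition}

By the theorem of Lazard and Leibman (see \cite{L02,ZK}), each $P_t$ is a group under pointwise multiplication, and $[P_t,P_{t'}]\le P_{t+t'}$. The maps in \eqref{mainavg} are polynomial: if the degrees are at most $D$, take for $G_i$, $i\ge1$, the $\lceil i/D\rceil$-th term of the lower central series.

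\begin{definition}[Multiple orbits and correlation functions]\label{orbit:def}
Let $G$ act on a probability space $(X,\mu)$ by measure-preserving transformations, and write $gf=f\circ g^{-1}$. A \emph{multiple orbit} is a map $a:\Gamma\to L^2(\mu)$ of the form
$$a(\gamma)=\prod_{i=1}^k g_i(\gamma)f_i,\qquad g_i\in P_0,\quad f_i\in L^\infty(\mu).$$
The function $\gamma\mapsto\int a(\gamma)\,d\mu$ is a \emph{correlation function} of the tuple $(g_1,\dots,g_k)$.
\end{definition}

Passing to product systems shows that products of correlation functions are correlation functions. Applying Theorem \ref{walsh} to the product of $X$ with a circle, we see that the \emph{Fourier coefficient}
\begin{equation}\label{fourier}
\widehat a(\chi)=\lim_{N\to\infty}\E_{\gamma\in r+\Phi_N}\overline{\chi(\gamma)}\,a(\gamma)
\end{equation}
exists in norm for every $\chi\in\widehat\Gamma$. The convergence is uniform in $r\in\Gamma$, because $(r_N+\Phi_N)$ is a F\o lner sequence for any choice of $r_N$. The same holds for linear combinations of correlation functions.

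\subsection{IP averages and their spectrum}
For a finitely supported $\lambda:\Gamma\to\mathbb C$ we write
$$\lambda\star a(r)=\sum_{\gamma}\lambda(\gamma)a(r+\gamma),\qquad \widehat\lambda(\chi)=\sum_\gamma\lambda(\gamma)\chi(\gamma).$$
Thus $\lambda\star(\lambda'\star a)=(\lambda*\lambda')\star a$ and $\lambda\star\chi=\widehat\lambda(\chi)\chi$.

Fix finitely supported probability measures $\nu_1,\nu_2,\dots$ on $\Gamma$, and put
$$m_N=\nu_1*\dots*\nu_N.$$
The averages that we study are $m_N\star a(0)$.

\begin{example}[IP sets]
If $\nu_j=\frac12(\delta_0+\delta_{\gamma_j})$, then $m_N\star a(0)=\E_{\gamma\in\IP_N}a(\gamma)$. In this case we apply the terms defined below to the sequence $(\gamma_j)$ itself.
\end{example}

\begin{example}[Integer Cantor sets]\label{cantor:ex}
Let $0\in D\subseteq\{0,\dots,b-1\}$ with $|D|\ge2$. The associated \emph{integer Cantor set} consists of the nonnegative integers all of whose digits in base $b$ lie in $D$. If $\nu_j$ is uniform on $b^{j-1}D$, then $m_N$ is uniform on the elements of this set below $b^N$.
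\end{example}

\begin{definition}[Spectrum]
The \emph{spectrum} of a set of indices $I\subseteq\N$ is
$$\Lambda_I=\Big\{\chi\in\widehat\Gamma:\sum_{j\in I}\big(1-|\widehat{\nu_j}(\chi)|^2\big)<\infty\Big\}.$$
The spectrum of $(\nu_j)$ is $\Lambda=\Lambda_\N$. It is \emph{rational} if all its elements have finite order.
\end{definition}

The $j$-th summand is the variance of $\chi$ under $\nu_j$, and so $\Lambda_I$ is a group. If $\chi\notin\Lambda_I$, then $\prod_{j\in I,\,j\le N}|\widehat{\nu_j}(\chi)|$ decreases to $0$. For an IP set the summand is $\frac14|1-\chi(\gamma_j)|^2$. Hence $\Lambda$ is the spectrum of \cite{KS} when $\Gamma=\Z$, and the group of juntas of \cite{Sh} when $\Gamma=\F_p^\omega$.

\subsection{Splitting}
\begin{definition}[Splitting]
The sequence $(\nu_j)$ \emph{splits} if for every $d\in\N$ there are $d$ pairwise disjoint subsets of $\N$, each with countable spectrum.
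\end{definition}

If a sequence splits, then $\Lambda$ is countable. Removing finitely many terms changes neither the spectrum nor the splitting property. Our results therefore apply as well to the averages over generators $\gamma_M,\dots,\gamma_N$ used in \cite{KS,HS,Sh}. The next proposition is proved in Appendix \ref{split:app}.

\begin{proposition}[Sequences that split]\label{split}
The following split:
\begin{itemize}
\item[(i)] every unbounded sequence of positive integers with $\sup_j\gamma_{j+1}/\gamma_j<\infty$;
\item[(ii)] the measures of Example \ref{cantor:ex};
\item[(iii)] every sequence with finite spectrum, in any $\Gamma$.
\end{itemize}
\end{proposition}

Part (i) includes the powers of an integer $b\ge2$, the Fibonacci numbers, the squares and the primes. Part (iii) allows arbitrarily fast growth, since the spectrum in $\Z$ is trivial whenever $\gamma_{2j}=\gamma_{2j-1}+1$ for all $j$.

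\section{Main results}\label{results}
\subsection{Convergence results}
A \emph{$\Lambda$-kernel} is a finite sum $Q=\sum_{\chi\in\Lambda}q(\chi)\overline\chi$ such that $Q\ge0$ and $q(1)=1$. Given such a kernel, put
\begin{equation}\label{aQ}
a_Q(r)=\sum_{\chi\in\Lambda}q(\chi)\chi(r)\widehat a(\chi)=\lim_{N\to\infty}\E_{h\in\Phi_N}Q(h)a(r+h).
\end{equation}
By \eqref{fourier}, the limit is uniform in $r$. All our results follow from the next theorem.

\begin{theorem}[Comparison with F\o lner averages]\label{comparison}
Suppose that $(\nu_j)$ splits. Let $a$ be a multiple orbit, or a finite linear combination of correlation functions. For every $\varepsilon>0$ there is a $\Lambda$-kernel $Q$ such that
$$\sup_{r\in\Gamma}\norm{m_N\star a(r)-m_N\star a_Q(r)}\le\varepsilon$$
for all sufficiently large $N$.
\end{theorem}

A map from $\Gamma$ to a Hilbert space is \emph{almost periodic} if it extends to a norm-continuous map on the Bohr compactification of $\Gamma$. Such a map is determined by its Fourier coefficients. It is a uniform limit of trigonometric polynomials that involve only the characters with nonzero coefficient.

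\begin{theorem}[Convergence and limit formula]\label{convergence}
Suppose that $(\nu_j)$ splits. The following are equivalent:
\begin{itemize}
\item[(i)] the limit $\omega(\chi)=\lim_N\widehat{m_N}(\chi)$ exists for every $\chi\in\Lambda$;
\item[(ii)] the averages $m_N\star a(0)$ converge in $L^2(\mu)$ for every multiple orbit $a$.
\end{itemize}
When they hold, $m_N\star a$ converges uniformly on $\Gamma$ to the almost periodic map with Fourier series
$$\sum_{\chi\in\Lambda}\omega(\chi)\,\widehat a(\chi)\,\chi .$$
In particular, if $\Lambda$ is trivial, the limit is the one in Theorem \ref{walsh}.
\end{theorem}
\begin{proof}
Rotations of the circle show that (ii) implies (i). Assume (i). For each $\Lambda$-kernel $Q$, the finite sum
$$m_N\star a_Q=\sum_\chi q(\chi)\widehat{m_N}(\chi)\widehat a(\chi)\chi$$
converges uniformly. By Theorem \ref{comparison}, the sequence $m_N\star a$ is uniformly Cauchy, and its limit is a uniform limit of trigonometric polynomials with frequencies in $\Lambda$. The Fourier coefficient of $m_N\star a$ at $\chi$ is $\widehat{m_N}(\chi)\widehat a(\chi)$, which gives the formula.
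\end{proof}

\begin{corollary}[Walsh's theorem along IP sets and Cantor sets]\label{integers}
\leavevmode
\begin{itemize}
\item[(i)] The averages \eqref{mainavg} converge in $L^2(\mu)$ whenever $(\gamma_j)$ splits and has rational spectrum. They also converge when $(\gamma_j)$ is the Fibonacci sequence.
\item[(ii)] Let $n_1<n_2<\dots$ enumerate a Cantor set as in Example \ref{cantor:ex}. Then $\E_{i\le N}\,a(n_i)$ converges in $L^2(\mu)$ for every multiple orbit $a$ on $\Z$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) If $\chi\in\Lambda$ has finite order, then $\chi(\gamma_j)=1$ for large $j$, so $\widehat{m_N}(\chi)$ is eventually constant. In the Fibonacci case, write $\chi(\gamma_j)=e^{2\pi i\theta_j}$ with $\theta_j\to0$. Then $\theta_{j+2}=\theta_{j+1}+\theta_j$ for large $j$. Hence $\theta_j$ decays geometrically, and the product $\widehat{m_N}(\chi)$ converges.

(ii) Let $\chi\in\Lambda$ and $u\in D$. Since $0\in D$, we can write $\chi(ub^j)=e^{2\pi i\theta_j}$ with $\theta_j\to0$. For large $j$ we have $\theta_{j+1}=b\theta_j$, and so $\theta_j=0$. Thus Theorem \ref{convergence} applies, and $m_j\star a$ converges uniformly to an almost periodic map $L$ with frequencies in $\Lambda$. Let $R_j$ be the set of elements of the Cantor set that are divisible by $b^j$. Each $\chi\in\Lambda$ equals $1$ on $R_j$ for large $j$, and therefore
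$$\sup_{r\in R_j}\norm{m_j\star a(r)-L(0)}\longrightarrow0 .$$
The set $\{n_1,\dots,n_N\}$ is a disjoint union of sets $r+\supp m_j$ with $r\in R_j$, in which each $j$ occurs fewer than $|D|$ times. The sets with $j<J$ contain fewer than $|D|^J$ points in total. Letting $N\to\infty$ and then $J\to\infty$, we find that the averages tend to $L(0)$.
\end{proof}

The next corollary proves the conjecture of Holikov and Shalom for all sequences that split. It needs neither rational independence nor a rational spectrum.

\begin{corollary}[Characteristic factors]\label{characteristic}
Let $p_1,\dots,p_k$ and $t$ be as in Theorem \ref{leibman}, and suppose that the sequence of integers $(\gamma_j)$ splits. If $f_1,\dots,f_k$ are bounded and $\E(f_i\mid Z_t)=0$ for some $i$, then
$$\E_{\gamma\in\IP_N}\prod_{i=1}^kT^{p_i(\gamma)}f_i\longrightarrow0\quad\text{in }L^2(\mu).$$
\end{corollary}
\begin{proof}
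Denote the product by $a(\gamma)$. We have $\|f_i\otimes\overline{f_i}\|_{U^t}\le\norm{f_i}_{U^{t+1}}^2=0$. Theorem \ref{leibman}, applied to $T\times T$, gives $\E_{n\le N}|\langle a(n),f\rangle|^2\to0$ for every $f\in L^2(\mu)$. So all Fourier coefficients of $a$ vanish, and $a_Q=0$ for every $Q$. Now apply Theorem \ref{comparison}.
\end{proof}

\begin{remark}
For $\Gamma=\Z$, the conclusion of Theorem \ref{comparison} forces $\Lambda$ to be countable. Otherwise, as each $\widehat{\nu_j}$ has finitely many zeros, one of the compact sets $\{\chi:\inf_N|\widehat{m_N}(\chi)|\ge\delta\}$ with $\delta>0$ is uncountable. It then carries a symmetric continuous probability measure. The associated Gaussian system is weakly mixing, yet has a bounded function of mean zero whose averages do not tend to zero.
\end{remark}

\subsection{Recurrence results}
In this subsection $\Gamma=\Z$ and $(\nu_j)$ splits. We also assume that each $\nu_j$ is supported on the nonnegative integers and that $\nu_j(0)>0$. The \emph{lower relative density} of $R\subseteq\N$ is $\liminf_Nm_N(R)$. Since $\widehat{m_N}\to0$ off a countable set, we have $m_N(0)\to0$.

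\begin{theorem}[Null sequences remain null]\label{null}
If $c=\psi+e$ is as in Theorem \ref{nilnull}(i), then $\sum_{n\ge1}m_N(n)|e(n)|^2\to0$.
\end{theorem}
\begin{proof}
Let $\varepsilon>0$. By Theorem \ref{nilnull}(ii), some linear combination $c'$ of correlation functions satisfies $\big||e|^2-c'\big|\le\varepsilon$ on $\N$. Computing \eqref{aQ} with $\Phi_N=[1,N]$ gives $|c'_Q|\le\varepsilon$ for every $\Lambda$-kernel $Q$. By Theorem \ref{comparison}, $|m_N\star c'(0)|\le2\varepsilon$ for large $N$. The limit superior of the sum in question is thus at most $3\varepsilon$.
\end{proof}

\begin{lemma}[Distal points return often]\label{distal}
Let $S$ be a distal homeomorphism of a compact metric space, and let $U$ be an open neighbourhood of a point $y$. Then $\{n\in\N:S^ny\in U\}$ has positive lower relative density.
\end{lemma}
\begin{proof}
Let $R_M$ be the set of sums $\sum_{j>M}u_j$, where $u_j\in\supp\nu_j$ and almost all $u_j$ are zero. In the enveloping semigroup of $S$, which is a group by Ellis's theorem, put
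$$\Sigma=\bigcap_{M\ge0}\overline{\{S^n:n\in R_M\}}.$$
If $n\in R_M$, then $n+R_{M'}\subseteq R_M$ for large $M'$. It follows that $\Sigma$ is a compact semigroup. For $\tau\in\Sigma$, the compact semigroup $\Sigma\tau$ contains an idempotent, which must be the identity. So for every $w\in\Sigma y$ there is $h\in R_0$ with $S^hw\in U$.

Now $\Sigma y=\bigcap_M\overline{\{S^ny:n\in R_M\}}$, and $R_0$ is the increasing union of the sets $\supp m_M$. By compactness there is $M$ such that for every $n\in R_M$ some $h\in\supp m_M$ satisfies $S^{h+n}y\in U$. For $N\ge M$, the $m_N$-measure of the return times is therefore at least the mass of the smallest atom of $m_M$.
\end{proof}

Part (ii) of the next theorem gives a large class of answers to the question of Holikov and Shalom on irrational spectrum, for example the Fibonacci numbers.

\begin{theorem}[Recurrence with positive relative density]\label{recurrence}
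Under the hypotheses of the corresponding parts of Theorem \ref{IPrec}:
\begin{itemize}
\item[(i)] there is $\delta>0$, independent of $(\nu_j)$, such that the set of $n\in\N$ for which \eqref{returns} exceeds $\delta$ has positive lower relative density;
\item[(ii)] the set \eqref{large} has positive lower relative density.
\end{itemize}
\end{theorem}
\begin{proof}
Write the relevant correlation function as $c=\psi+e$. A nilsequence has the same supremum on $\N$ as on $\Z$, so $\psi(0)$ is well defined. Nilsystems are distal. By Lemma \ref{distal} and Theorem \ref{null}, the set $\{n:|c(n)-\psi(0)|<\eta\}$ therefore has positive lower relative density for every $\eta>0$. In particular $\psi(0)$ is real, and it remains to bound it from below. We use the fact that the sets $W_\eta=\{n:|\psi(n)-\psi(0)|<\eta\}$ are $\IP^*$ \cite[Theorem 9.11]{Fu}.

For (i), take a minimal idempotent ultrafilter $\mathfrak p$. Its members have positive upper Banach density. The function $|e|^2$ is a uniform limit of linear combinations of correlation functions, so by Theorem \ref{walsh} its mean is zero along every sequence of intervals in $\N$ whose lengths tend to infinity. Hence $e\to0$ along $\mathfrak p$. Also $\psi\to\psi(0)$ along $\mathfrak p$, and Theorem \ref{IPrec}(i) gives $\psi(0)>0$. Take $\delta=\psi(0)/2$.

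For (ii), recall that an intersection of two $\IP^*$ sets is $\IP^*$, and hence has bounded gaps. By Theorem \ref{IPrec}(ii), some $n\in W_\eta$ satisfies both $|e(n)|<\eta$ and $c(n)>\mu(A)^{k+1}-\eta$. Letting $\eta\to0$ gives $\psi(0)\ge\mu(A)^{k+1}$.
\end{proof}

\section{Open questions}\label{questions}
The conjecture in \cite{HS} is stated for all sequences with rational spectrum, and we have proved it only for those that split. A positive answer to the first question would give it in full.

\begin{question}[Countable spectrum]
For IP sets in $\Z$, does Theorem \ref{comparison} hold whenever the spectrum is countable?
\end{question}

The corresponding statement is false in $\F_3^\omega$ (Appendix \ref{example:app}). The averages in that example still converge.

\begin{question}[Convergence without splitting]
Do the averages of every multiple orbit converge along every IP set in $\F_p^\omega$?
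\end{question}

\section{Correlation functions of bounded depth}\label{depth}
We give the space of functions from $\Gamma$ to the closed unit disc the topology of pointwise convergence. It is then compact and metrizable. For a map $a$ from $\Gamma$ to a Hilbert space, put
$$\partial_ha(\gamma)=\langle a(\gamma+h),a(\gamma)\rangle .$$
For finitely supported $\lambda$ we have
\begin{equation}\label{gram}
\partial_h(\lambda\star a)(\gamma)=\sum_{u,u'}\lambda(u)\overline{\lambda(u')}\,\partial_{h+u-u'}a(\gamma+u').
\end{equation}

\begin{definition}[Depth]
Let $\CC_0$ be the set of constant functions of modulus at most $1$. For $d\ge1$, let $\VV_d$ be the class of maps $a:\Gamma\to H$, with $H$ any Hilbert space, such that $\partial_ha\in\CC_{d-1}$ for all $h\in\Gamma$. Let $\CC_d$ be the set of functions $\langle a(\cdot),f\rangle$ with $a\in\VV_d$ and $\norm f\le1$.
\end{definition}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. The \emph{ultraproduct} of Hilbert spaces $H_N$ is the Hilbert space of bounded sequences $(v_N)$, $v_N\in H_N$, with inner product $\lim_{\mathcal U}\langle v_N,w_N\rangle$, taken modulo sequences of norm zero.

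\begin{lemma}[Closure properties]\label{closure}
Each $\CC_d$ is a compact, absolutely convex, translation invariant set of functions bounded by $1$, and $\CC_d\subseteq\CC_{d+1}$. If $a\in\VV_d$ and $\lambda$ is a finitely supported probability measure, then $\lambda\star a\in\VV_d$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. If $a\in\VV_d$, then $\norm{a(\gamma)}^2=\partial_0a(\gamma)\le1$. The assertion about $\lambda\star a$ follows from \eqref{gram}, and it implies translation invariance. The inclusion $\CC_{d-1}\subseteq\CC_d$ gives $\VV_d\subseteq\VV_{d+1}$, and so $\CC_d\subseteq\CC_{d+1}$.

Scalars of modulus at most $1$ can be absorbed into $f$. A convex combination $\sum_it_i\langle a_i,f_i\rangle$ equals $\langle a,f\rangle$, where $a=\bigoplus_i\sqrt{t_i}\,a_i$ and $f=\bigoplus_i\sqrt{t_i}f_i$. Here $\partial_ha=\sum_it_i\partial_ha_i\in\CC_{d-1}$.

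Finally, suppose that $\langle a_N,f_N\rangle\to c$ pointwise. In the ultraproduct, put $a(\gamma)=(a_N(\gamma))$ and $f=(f_N)$. Then $c=\langle a,f\rangle$ and $\partial_ha=\lim_{\mathcal U}\partial_ha_N\in\CC_{d-1}$. So $\CC_d$ is closed.
\end{proof}

The following is a form of Walsh's theorem that polynomial systems have finite complexity \cite{Walsh,ZK}. We include the proof because our formulation is different.

\begin{proposition}[Multiple orbits have bounded depth]\label{finite}
For all $k$ and $s$ there is $d$ such that every multiple orbit as in Definition \ref{orbit:def}, with $G_{s+1}=\{1\}$ and $\norm{f_i}_\infty\le1$, belongs to $\VV_d$.
\end{proposition}
\begin{proof}
All functions on $X$ in this proof are bounded by $1$. A \emph{round} transforms a finite tuple $\mathbf g$ of polynomial maps as follows. We multiply all entries on the left by one element of $P_0$, and we delete some entries that are now equal to the constant map $1$. Then an arbitrary $h\in\Gamma$ is given, and each remaining entry $g$ is replaced by the two entries $g$ and $g(\cdot+h)=g\,D_hg$. Call the result $\mathbf g_h$.

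If the correlation functions of all the $\mathbf g_h$ lie in $\CC_d$, then those of $\mathbf g$ lie in $\CC_{d+1}$. Indeed, left multiplication does not change a correlation function $c$, because $\mu$ is invariant. Afterwards $c=\langle a,f\rangle$, where $\overline f$ is the product of the functions at the deleted entries and $a$ is the multiple orbit formed by the others. Moreover $\partial_ha$ is a correlation function of $\mathbf g_h$. The correlation function of the empty tuple is the constant $1$.

\smallskip\noindent\textbf{Claim.} Suppose that at most $n$ entries of a tuple are marked, that they lie in $P_t$, and that marks are inherited in each round. Then we can delete all marked entries in at most $R_t(n)$ rounds, using only multipliers from $P_t$. The bound $R_t(n)$ depends only on $n$, $t$ and $s$.
\smallskip

We use downward induction on $t$. If $t=s+1$, the marked entries equal $1$ and one round suffices. Let $t\le s$. The marked entries lie in at most $n$ cosets of the normal subgroup $P_{t+1}$ of $P_t$. Multiply by the inverse of a marked entry, so that one of these cosets becomes $P_{t+1}$. Then use the induction hypothesis to delete the marked entries of that coset, together with their descendants.

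During these rounds, any other marked entry $g$ is only multiplied on the left by elements of $P_{t+1}$, or on the right by $D_hg\in P_{t+1}$. Its descendants therefore stay in $gP_{t+1}$. So the number of cosets has dropped by one, and at most $2^{R_{t+1}(n)}n$ marked entries remain. Repeating this at most $n$ times proves the claim.

By the case $t=0$, the correlation functions of any tuple with $2k$ entries lie in $\CC_{R_0(2k)}$. Each $\partial_ha$ is such a function, so we may take $d=R_0(2k)+1$.
\end{proof}

\section{A Liouville theorem for averages along IPs}\label{liouville:sec}
\subsection{A criterion for almost periodicity}
Let $B$ be the Bohr compactification of $\Gamma$, with Haar probability measure $dz$. Suppose that $a:\Gamma\to H$ is such that every $\partial_ha$ is almost periodic, and let $K_h$ be the continuous extension of $\partial_ha$ to $B$.

For $z\in B$, the kernel $(\gamma,\gamma')\mapsto K_{\gamma-\gamma'}(z+\gamma')$ is the limit of $\langle a(u+\gamma),a(u+\gamma')\rangle$ as $u\in\Gamma$ tends to $z$. It is therefore positive semidefinite. So there are a Hilbert space $H_z$ and a map $a_z:\Gamma\to H_z$, whose values span a dense subspace, such that
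$$\langle a_z(\gamma),a_z(\gamma')\rangle=K_{\gamma-\gamma'}(z+\gamma').$$
Integrating in $z$ shows that $h\mapsto\int_BK_h\,dz$ is positive definite. Hence there is a positive measure $\sigma_a$ on $\widehat\Gamma$ with
$$\int_BK_h\,dz=\int\chi(h)\,d\sigma_a(\chi).$$
Its mass is at most $\sup_\gamma\norm{a(\gamma)}^2$. For finitely supported $\lambda$, expanding the square and using \eqref{gram} give
\begin{equation}\label{plancherel}
\int_B\norm{\lambda\star a_z(0)}^2dz=\int|\widehat\lambda|^2\,d\sigma_a,\qquad \sigma_{\lambda\star a}=|\widehat\lambda|^2\sigma_a .
\end{equation}

\begin{lemma}[From discrete spectrum to almost periodicity]\label{criterion}
Let $\KK$ be a compact, absolutely convex, translation invariant set of almost periodic functions bounded by $1$. Suppose that $\partial_ha\in\KK$ for all $h\in\Gamma$, and that $\sigma_a$ is purely atomic. Then $a$ is almost periodic.
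\end{lemma}

The identity in the second step of the proof is a Hilbert space form of Walsh's reduction. The third step is in the spirit of Amerio's criterion for weakly almost periodic functions \cite{AP}.

\begin{proof}
\emph{Step 1: a generic translate is spanned by its Fourier coefficients.}
For an atom $\chi$ of $\sigma_a$, put $\lambda_{\chi,N}=\overline\chi\,1_{\Phi_N}/|\Phi_N|$. The functions $\widehat{\lambda_{\chi,N}}$ converge boundedly and pointwise to $1_{\{\chi\}}$. After passing to a subsequence of $(\Phi_N)$, we may assume that
$$\sum_N\big\|\widehat{\lambda_{\chi,N+1}}-\widehat{\lambda_{\chi,N}}\big\|_{L^2(\sigma_a)}<\infty$$
for each of the countably many atoms. By \eqref{plancherel}, for almost every $z$ all the limits
$$v_{\chi,z}=\lim_{N\to\infty}\E_{h\in\Phi_N}\overline{\chi(h)}\,a_z(h)$$
exist in the norm of $H_z$.

Let $S$ be a finite set of atoms and let $\gamma\in\Gamma$. Apply \eqref{plancherel} to $\delta_\gamma-\sum_{\chi\in S}\chi(\gamma)\lambda_{\chi,N}$ and let $N\to\infty$. By dominated convergence,
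$$\int_B\Big\|a_z(\gamma)-\sum_{\chi\in S}\chi(\gamma)v_{\chi,z}\Big\|^2dz=\sigma_a(\widehat\Gamma\setminus S).$$
The right-hand side can be made arbitrarily small, and $\Gamma$ is countable. So for almost every $z$ the vectors $v_{\chi,z}$ span a dense subspace of $H_z$. Fix such a $z$, and write $b=a_z$ and $v_\chi=v_{\chi,z}$. Each $\partial_hb$ is a limit of translates of $\partial_ha$, and so belongs to $\KK$.

\smallskip\noindent\emph{Step 2: weak continuity.}
By the F\o lner property, for each $\gamma$ we may compute $v_\chi$ along $\gamma+\Phi_N$. This gives
$$\langle v_\chi,b(\gamma)\rangle=\overline{\chi(\gamma)}\,\lim_{N\to\infty}\E_{h\in\Phi_N}\overline{\chi(h)}\,\partial_hb(\gamma).$$
As a function of $\gamma$, the limit belongs to $\KK$. So $\langle b(\cdot),v_\chi\rangle$ is almost periodic. By Step 1 and uniform approximation, the same is true of $\langle b(\cdot),f\rangle$ for every $f\in H_z$. Therefore $b$ extends to a bounded, weakly continuous map $F:B\to H_z$.

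\smallskip\noindent\emph{Step 3: norm continuity.}
Let $y\in B$. With $u$ and $u'$ ranging over $\Gamma$, we have
$$\norm{F(y+\gamma)}^2=\lim_{u'\to y}\,\lim_{u\to y}\,\partial_{u-u'}b(\gamma+u').$$
This function of $\gamma$ belongs to $\KK$. Hence $\norm F^2$ agrees on the dense set $y+\Gamma$ with a continuous function $k_y$ on $B$. Since $\norm F^2$ is lower semicontinuous, $\norm F^2\le k_y$ on all of $B$.

For any $y'\in B$, it follows that $k_{y'}\le k_y$ on $y'+\Gamma$, and so everywhere. By symmetry all the functions $k_y$ coincide. Thus $\norm F$ is continuous. Together with weak continuity, this shows that $F$ is norm-continuous.

\smallskip\noindent\emph{Step 4: returning to $a$.}
The identity
$$\langle F(y+\gamma),F(y+\gamma')\rangle=K_{\gamma-\gamma'}(z+y+\gamma')$$
holds for $y\in\Gamma$, and by Step 3 for all $y\in B$. Take $y=-z$. Then $F(\gamma-z)\mapsto a(\gamma)$ extends to a linear isometry $V$ on the closed span of the vectors $F(\gamma-z)$, which contains $F(B)$. The map $y\mapsto VF(y-z)$ is a continuous extension of $a$.
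\end{proof}

\subsection{Infinitely averaged functions}
For $I\subseteq\N$, let $m_{I,N}$ be the convolution of the $\nu_j$ with $j\in I$ and $j\le N$. An empty convolution is $\delta_0$. Put
$$\KK_d(I)=\bigcap_{N\ge1}m_{I,N}\star\CC_d .$$
By Lemma \ref{closure}, the sets $m_{I,N}\star\CC_d$ are compact, absolutely convex and translation invariant, and they decrease as $N$ or $I$ grows. So $\KK_d(I)$ has the same three properties, and it decreases as $I$ grows.

\begin{theorem}[Liouville theorem]\label{liouville}
If $I$ is a disjoint union of $d$ sets with countable spectrum, then every element of $\KK_d(I)$ is almost periodic.
\end{theorem}
\begin{proof}
For $d=0$ the functions are constant. Let $d\ge1$, and write $I=I'\sqcup J$, where $\Lambda_J$ is countable and, by induction, $\KK=\KK_{d-1}(I')$ consists of almost periodic functions. For $0\le M\le N$, let $\kappa_{M,N}$ be the convolution of the $\nu_j$ with $j\in J$ and $M<j\le N$.

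Let $c\in\KK_d(I)$. For each $N$ there are a map $a_N:\Gamma\to H_N$ in $\VV_d$ and a vector $f_N$ of norm at most $1$ such that
$$c=m_{I',N}\star\langle\kappa_{0,N}\star a_N,f_N\rangle.$$
As in the van der Corput lemma for IPs, we keep the average over $J$ inside the vector and move the average over $I'$ outside. In $\ell^2(\Gamma;H_N)$ define
\begin{align*}
b_{M,N}(\gamma)&=\Big(\sqrt{m_{I',N}(u)}\;(\kappa_{M,N}\star a_N)(\gamma+u)\Big)_{u\in\Gamma},\\
f_N'&=\Big(\sqrt{m_{I',N}(u)}\;f_N\Big)_{u\in\Gamma}.
\end{align*}
These vectors have norm at most $1$. We have $c=\langle b_{0,N},f_N'\rangle$ and $b_{0,N}=\kappa_{0,M}\star b_{M,N}$. By Lemma \ref{closure},
$$\partial_hb_{M,N}=m_{I',N}\star\partial_h(\kappa_{M,N}\star a_N)\in m_{I',N}\star\CC_{d-1}.$$
Taking the ultraproduct in $N$, we obtain maps $b_M$ and a vector $f$, all bounded by $1$, such that
$$c=\langle b_0,f\rangle,\qquad b_0=\kappa_{0,M}\star b_M,\qquad\partial_hb_M\in\KK$$
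for all $M\ge0$ and $h\in\Gamma$.

By \eqref{plancherel}, $\sigma_{b_0}=|\widehat{\kappa_{0,M}}|^2\sigma_{b_M}$, and $\sigma_{b_M}$ has mass at most $1$. So for every $\eta>0$,
$$\sigma_{b_0}\big\{\chi:|\widehat{\kappa_{0,M}}(\chi)|\le\eta\big\}\le\eta^2 .$$
These sets increase with $M$, and their union contains $\widehat\Gamma\setminus\Lambda_J$. Letting $M\to\infty$ and then $\eta\to0$, we see that $\sigma_{b_0}$ is carried by the countable set $\Lambda_J$. By Lemma \ref{criterion}, $b_0$ is almost periodic, and hence so is $c$.
\end{proof}

\section{Proof of Theorem \ref{comparison}}\label{proof}
By Proposition \ref{finite} and Lemma \ref{closure}, after rescaling $a$ there is $d$ such that $\langle a(r+\cdot),f\rangle\in\CC_d$ for every $r\in\Gamma$ and every unit vector $f$. Put $\KK=\KK_d(\N)$. Since $(\nu_j)$ splits, Theorem \ref{liouville} shows that every $c\in\KK$ is almost periodic.

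For each $N$ we can write such a $c$ as $m_N\star c_N$ with $|c_N|\le1$, and so $|\widehat c(\chi)|\le|\widehat{m_N}(\chi)|$. Hence $\widehat c$ vanishes off $\Lambda$, and $c$ is a uniform limit of trigonometric polynomials with frequencies in $\Lambda$.

We next construct Bochner--Fej\'er kernels. Enumerate the countable group $\Lambda$, choose a F\o lner sequence $(S_j)$ in it, and put
$$Q_j=\frac1{|S_j|}\Big|\sum_{\chi\in S_j}\chi\Big|^2 .$$
This is a $\Lambda$-kernel, and its coefficients $q_j(\chi)=|S_j\cap\chi S_j|/|S_j|$ tend to $1$ for each $\chi\in\Lambda$. Let $\lambda_j=Q_j1_{\Phi_{N_j}}/|\Phi_{N_j}|$, where $N_j$ is so large that:
\begin{itemize}
\item[(a)] the nonnegative measure $\lambda_j$ has mass at most $2$;
\item[(b)] $|\widehat{\lambda_j}(\chi)-q_j(\chi)|\le1/j$ for the first $j$ elements $\chi$ of $\Lambda$;
\item[(c)] $\sup_r\norm{\lambda_j\star a(r)-a_{Q_j}(r)}\le\varepsilon/2$.
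\end{itemize}
Condition (c) can be met because the limit in \eqref{aQ} is uniform.

Consider the functionals $L_j(c)=\lambda_j\star c(0)-c(0)$. They are continuous for pointwise convergence, since $\lambda_j$ has finite support. By (a), $|L_j(c)|\le3\norm c_\infty$. By (b), $L_j(\chi)\to0$ for each $\chi\in\Lambda$. It follows that $L_j\to0$ pointwise on $\KK$, and hence weakly in the Banach space $C(\KK)$, by dominated convergence.

Mazur's theorem now provides a finite convex combination $L=\sum_jt_jL_j$ with $|L|<\varepsilon/2$ on $\KK$. The set $\KK$ is the intersection of the decreasing compact sets $m_N\star\CC_d$. So $|L|<\varepsilon/2$ on $m_N\star\CC_d$ for all large $N$.

Put $\lambda=\sum_jt_j\lambda_j$ and $Q=\sum_jt_jQ_j$, which is a $\Lambda$-kernel. Apply the last bound to $m_N\star\langle a(r+\cdot),f\rangle$ and take the supremum over unit vectors $f$. For all large $N$ we obtain
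$$\sup_r\norm{m_N\star(\lambda\star a)(r)-m_N\star a(r)}\le\varepsilon/2 .$$
By (c), $\lambda\star a$ is uniformly within $\varepsilon/2$ of $a_Q$, and averaging with $m_N$ preserves this bound. The theorem follows. \qed

\appendix
\section{Sequences that split}\label{split:app}
\begin{proof}[Proof of Proposition \ref{split}]
We identify $\widehat\Z$ with $\mathbb R/\Z$ and write $\norm\theta$ for the distance to the nearest integer. We begin with an observation that goes back to Eggleston \cite{Eg}: if $(\gamma_j)$ is an unbounded sequence of positive integers with $\gamma_{j+1}\le C\gamma_j$, then only countably many $\theta$ satisfy $\norm{\gamma_j\theta}\to0$.

It suffices to show that each set
$$E_J=\{\theta:\norm{\gamma_j\theta}<1/(4C)\text{ for all }j\ge J\}$$
is finite. Suppose that two points of $E_J$ are at distance $\eta$, where $0<\eta\le1/(2\gamma_J)$. Let $j\ge J$ be the first index with $\gamma_{j+1}\eta>1/2$. Then $1/(2C)<\gamma_j\eta\le1/2$, which contradicts the definition of $E_J$. So $E_J$ is a separated subset of the circle, and is finite.

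(i) Divide $\N$ into its residue classes modulo $d$. Along each class the ratios are at most $C^d$. The terms in each class are unbounded, because $\gamma_{j-i}\ge C^{-i}\gamma_j$. By the observation, each class has countable spectrum.

(ii) Fix a nonzero $u\in D$. The spectrum of any set of indices is contained in its spectrum for the generators $ub^{j-1}$. So (ii) follows from (i).

(iii) Since $\Lambda$ is finite, $\widehat\Gamma\setminus\Lambda$ is an increasing union of compact sets $Y_1,Y_2,\dots$. The series defining the spectrum has nonnegative continuous terms, so each of its tails diverges uniformly on each $Y_t$. We can therefore choose consecutive finite intervals $J_1,J_2,\dots$ of indices such that $\sum_{j\in J_t}(1-|\widehat{\nu_j}|^2)\ge1$ on $Y_t$. For each residue class modulo $d$, the union of the $J_t$ with $t$ in that class has spectrum $\Lambda$.
\end{proof}

\section{An example over finite fields}\label{example:app}
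In a general group, a countable spectrum does not suffice for Theorem \ref{comparison}. The following example is modelled on the product functions that arise in the study of progressions with restricted differences \cite{BKLM}.

Let $\Gamma=\F_3^\omega$, with the standard basis as generators. The spectrum consists of the characters that depend on finitely many coordinates, and it is countable. Define $u_2:\F_3\to\{\pm1\}$ by $u_2(0)=-1$ and $u_2(1)=u_2(2)=1$, and put $u_1(x)=u_2(x)u_2(x+1)$. Give $X=\F_3^\N\times\{\pm1\}^2$ its Haar measure, and let $v\in\Gamma$ act by
$$T^v(x,t_1,t_2)=\Big(x+v,\ t_1\prod_ju_1(x_j+v_j)u_1(x_j),\ t_2\prod_ju_2(x_j+v_j)u_2(x_j)\Big).$$
For the coordinate functions $f_i=t_i$ we obtain
$$a(v):=(f_1\circ T^v)(f_2\circ T^{2v})=t_1t_2\prod_jw(x_j,v_j),$$
where $w(x,0)=w(x,1)=1$ and $w(x,2)=u_2(x)u_2(x+2)$. Thus $a(v)=t_1t_2$ on the whole IP set.

On the other hand, $\E_{y\in\F_3}w(x,y)=1/3$ for $x\in\{0,1\}$. Averaging over the subspaces $\F_3^N$ therefore gives $\widehat a(\chi)=0$ for every $\chi\in\Lambda$. So $a_Q=0$ for every $\Lambda$-kernel $Q$, and the conclusion of Theorem \ref{comparison} fails.

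This system is ergodic, because each of $u_1$, $u_2$ and $u_1u_2$ has mean $\pm1/3$. Also $\langle f_2\circ T^v,f_2\rangle=(-1/3)^{|\supp v|}$, so $f_2$ is orthogonal to the Kronecker factor. Hence the assertion in \cite{Sh} that the Host--Kra factors are characteristic along every IP set in $\F_p^\omega$ requires an additional hypothesis on the generators.

\end{document}
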